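\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,left=2cm,right=2cm,top=3.5cm,bottom=3cm]{geometry}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\PP{\mathcal P}
\def\OO{\mathcal O}
\def\XX{\mathbf X}
\def\RR{\mathbf R}
\def\WW{\mathbf W}
\def\Db{\mathbf D^b}
\def\Dperf{\mathbf D^{\mathrm{perf}}}
\def\Dsg{\mathbf D^{\mathrm{sg}}}
\def\pf{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
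\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Indecomposability for singular del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kuznetsov component of a del Pezzo threefold of degree $1\le d\le 4$ with arbitrary singularities has no nontrivial semiorthogonal decomposition. We also prove that in any semiorthogonal decomposition of the whole derived category all singularities are carried by a single component, and that none of them can be absorbed by a finite-dimensional algebra. This strengthens the theorem of Pavic and Shinder that nodal del Pezzo threefolds of these degrees have no Kawamata decomposition. For the proof we extend a decomposition to a smoothing and show that Eisenbud operators vanish on every component which does not carry the intermediate Jacobian.
\end{abstract}

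\maketitle
\tableofcontents

\section{Introduction}

A basic question about a singular projective variety $X$ is whether the difference between $\Db(X)$ and $\Dperf(X)$ can be confined to a small semiorthogonal component. A \emph{Kawamata decomposition} \cite{KPS} is an admissible semiorthogonal decomposition of $\Db(X)$ into a subcategory of $\Dperf(X)$ and bounded derived categories of finite-dimensional algebras. More generally, an admissible subcategory \emph{absorbs the singularities} of $X$ if its orthogonals are smooth and proper \cite{KS1}, and one wants such a subcategory to be as small as possible.

Let $X$ be a del Pezzo threefold, with $-K_X=2H$ and degree $d=H^3$. Its singularities are absorbed by the Kuznetsov component $\AA_X$, which is defined by
\[
\Db(X)=\langle\AA_X,\OO,\OO(H)\rangle .
\]
Pavic and Shinder \cite[Theorem 1.1]{PS} proved that a singular nodal $X$ has a Kawamata decomposition if and only if it has maximal defect, and that this happens exactly for $d\in\{5,6\}$. For $d\le4$ their theorem leaves several possibilities open. Some of the singular points might split off from the others. The singularities might be absorbed by a proper subcategory of $\AA_X$ that does not come from algebras. Finally, worse singularities might behave differently, since the obstruction in $\mathrm K_{-1}$ used in \cite{PS} can vanish for them \cite[Example 1.2]{KKP}. We exclude all of these.

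\begin{theorem}[see Theorem \ref{thm:main} for a more precise statement]\label{thm:intro}
Let $X$ be a sextic in $\P(1,1,1,2,3)$, a quartic in $\P(1,1,1,1,2)$, a cubic in $\P^4$ or a complete intersection of two quadrics in $\P^5$. Assume that $X$ avoids the singular points of the ambient space. The singularities of $X$ itself may be arbitrary.
\begin{itemize}
\item[(i)] In any semiorthogonal decomposition of $\Db(X)$, at most one component is not contained in $\Dperf(X)$.
\item[(ii)] An admissible subcategory of $\Db(X)$ equivalent to the bounded derived category of a finite-dimensional algebra is contained in $\Dperf(X)$.
\item[(iii)] The category $\AA_X$ has no nontrivial semiorthogonal decomposition.
\end{itemize}
\end{theorem}

Here $X$ may have nonisolated singularities, and may even be reducible or nonreduced. The decompositions in (i) and (iii) need not be admissible. By (iii), if $X$ is singular then $\AA_X$ is minimal under inclusion among the subcategories absorbing its singularities. The bound $d\le 4$ is sharp, and together with the constructions of \cite{Kaw,PS} we obtain the following extension of \cite[Theorem 1.1]{PS}.

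\begin{corollary}\label{cor:intro}
For a singular del Pezzo threefold $X$ with Gorenstein terminal singularities the following are equivalent:
\begin{enumerate}
\item $\Db(X)$ has a Kawamata decomposition;
\item some admissible subcategory of $\Db(X)$ not contained in $\Dperf(X)$ is equivalent to the bounded derived category of a finite-dimensional algebra;
\item $\AA_X$ has a nontrivial semiorthogonal decomposition;
\item $H^3\in\{5,6\}$.
\end{enumerate}
\end{corollary}

The obstruction we use is Hochschild homology in degree $-1$. A decomposition of $\Db(X)$ induces one of $\Dperf(X)$, and the latter extends to a smoothing over $k[[t]]$. The third cohomology of the generic fiber is an indecomposable Hodge structure, so it belongs to one component. By Serre duality, natural transformations $\mathrm{id}\to-\otimes\omega[2]$ then vanish on the other components. Among them are multiples of the Eisenbud operators, and these detect perfect complexes. This gives (i) and (ii).

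For (iii) we first show that one of the two components vanishes on the generic fiber. The difficulty is to return to the singular fiber, because a component could be supported over $t=0$. Even for smooth families this possibility is the obstacle to specializing indecomposability, see \cite{BBOR}. In our case the Kodaira--Spencer class of the smoothing is itself a multiple of the Eisenbud operator. It therefore vanishes on the component in question, which forces this component to be constant in the family, hence zero.

\subsection*{Relation to other work}
The closest result is \cite{PS}, which relies on the K-theoretic obstruction of \cite{KPS}. The degree $5$ case was also done by Xie \cite{Xie}. Kalck, Klapproth and Pavic \cite{KKP} show that a threefold singularity which is not a node cannot be absorbed by algebras if it is of type ADE or has a small resolution. Their obstruction is local, while ours is global and does not depend on the type of the singularity. For nodal $X$ of degree $4$, part (iii) can be deduced from the description of $\AA_X$ by a curve in \cite{PS}, combined with \cite{Sp,KS2}.

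Several ideas are borrowed. Natural transformations to a shift of the Serre functor were used against semiorthogonal decompositions by Kawatani and Okawa \cite{KO}, and the action of the Jacobian ring by natural transformations appears in \cite{HR}. Decompositions are deformed as in \cite{Hu,BOR}. Lemma \ref{lem:constant} adapts the gauge argument of Kaledin \cite{Kal}. The smooth case of (iii) is needed as an auxiliary statement. We include a proof, which uses the stability conditions of \cite{BLMS,PY} and a variant of Mukai's lemma.

\subsection*{Conventions and notation}
The ground field $k$ is algebraically closed of characteristic zero. We put $\Lambda=k[[t]]$ and let $K$ be an algebraic closure of $k((t))$. Families over $\Lambda$ are written in boldface. Functors are derived, and categories carry their standard dg enhancements. In a decomposition $\langle\AA,\BB\rangle$ we have $\Hom(\BB,\AA)=0$. We write $\langle T\rangle$ for the thick subcategory generated by $T$, and $\PP^\pf=\PP\cap\Dperf(X)$ for $\PP\subset\Db(X)$.

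For a perfect complex $T$ with $E=\RHom(T,T)$ we set $\HH_n(T)=H^{-n}(E\otimes_{E\otimes E^{\mathrm{op}}}E)$, relative to the base ring $k$, $\Lambda$ or $K$. This is the Hochschild homology of $\langle T\rangle$. The complex computing it is additive in semiorthogonal decompositions and commutes with base change.

\section{Del Pezzo threefolds of small degree and their smoothings}

\subsection{Threefolds of type $V_d$}
Let $Q=k[x_0,\dots,x_n]$ be graded by the weights $a_i$ in the following table. Let $\P^\circ$ be the smooth locus of the weighted projective space $\operatorname{Proj}Q$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & weights & number $c$ of equations & their degree $w$ & $e=w-2$ & $h_d$\\
\hline
$1$ & $1,1,1,2,3$ & $1$ & $6$ & $4$ & $21$\\
$2$ & $1,1,1,1,2$ & $1$ & $4$ & $2$ & $10$\\
$3$ & $1,1,1,1,1$ & $1$ & $3$ & $1$ & $5$\\
$4$ & $1,1,1,1,1,1$ & $2$ & $2$ & $0$ & $2$\\
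\hline
\end{tabular}
\end{center}
For $d\le2$ we call the last variable $y$, and for $d=1$ we call the variable of weight two $z$.

\begin{definition}
A \emph{threefold of type $V_d$} is a three-dimensional subscheme $X\subset\operatorname{Proj}Q$ which is cut out by $c$ forms of degree $w$ and is contained in $\P^\circ$.
\end{definition}

The last condition says that $y^2$ for $d\le 2$, and also $z^3$ for $d=1$, occur in the equation. Every del Pezzo threefold of degree $d\le4$ with Gorenstein terminal singularities is of type $V_d$ \cite[Theorem 2.1, Remark 2.2]{PS}. The smooth ones have $h^{1,2}=h_d$.

A threefold of type $V_d$ is Gorenstein with $\omega_X=\OO(-2)$, and $H^1(\OO(j))=H^2(\OO(j))=0$ for all $j$. Hence
\begin{equation}\label{eq:sod}
\Db(X)=\langle\AA_X,\OO,\OO(1)\rangle=\langle\OO(-2),\OO(-1),\AA_X\rangle,
\end{equation}
where $\AA_X$ consists of the objects $M$ with $\RG(M)=\RG(M(-1))=0$.

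Replace all coefficients in the equations of $X$, including the zero ones, by power series which have the same constant terms and are algebraically independent over $k$. This defines a flat projective family $\XX\subset\P^\circ_\Lambda$ over $\Lambda$ with special fiber $X$ and smooth geometric generic fiber $X_K$. We fix such a \emph{generic smoothing} and denote its homogeneous coordinate ring by $\RR$. When $c=1$ we write $W$ and $\WW$ for the equations of $X$ and $\XX$.

\begin{lemma}\label{lem:HH2}
The $\Lambda$-modules $\HH_n(\Dperf(\XX))$ are finitely generated, and $\HH_{-2}(\Dperf(\XX))=0$.
\end{lemma}

\begin{proof}
These modules are $H^{-n}(\XX,\Delta^*\OO_\Delta)$, so they are finitely generated. By Nakayama's lemma it remains to prove that $\HH_{-2}(\Dperf(X))=0$. By \cite{BF} this space is $\bigoplus_{p\ge0}H^{p+2}(X,\wedge^p\mathbb L_X)$, where $\mathbb L_X$ is the cotangent complex. The complexes $\wedge^p\mathbb L_X$ lie in nonpositive degrees, so the sum equals $H^2(\OO_X)\oplus H^3(\Omega_X)$. The first summand is zero, and the second is dual to $H^0(T_X(-2))$.

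By the Euler sequence, a section of $T_X(-2)$ is given by a derivation $\xi$ of $Q$ of degree $-2$ which kills the equations. For $d\ge3$ there are no nonzero derivations of this degree. For $d=2$ we have $\xi=\lambda\partial_y$, and $\partial_yW\ne0$ gives $\lambda=0$. For $d=1$ we have $\xi=\lambda\partial_z+\ell\partial_y$ with $\ell\in Q_1$. The coefficient of $z^2$ in $\xi W$ shows that $\lambda=0$, and then $\ell=0$.
\end{proof}

\subsection{The Hodge structure of a very general $V_d$}
The next statement is classical for $d\ge2$. We give an argument which also covers $d=1$.

\begin{proposition}\label{prop:hodge}
If $Y$ is a very general complex threefold of type $V_d$, then the Hodge structure $H^3(Y,\mathbb Q)$ is indecomposable.
\end{proposition}

\begin{proof}
For $d=4$ it is a Tate twist of $H^1$ of a very general curve of genus two \cite{Re}, and the Jacobian of such a curve is simple.

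Let $d\le3$ and let $J$ be the Jacobian ring of the equation of $Y$. It is an Artinian Gorenstein ring with socle in degree $2e+w$. By \cite{St,Tu} we have $H^{2,1}=J_e$ and $H^{1,2}=J_{e+w}$, and the derivative of the period map in the direction $g\in Q_w$ is multiplication by $g$, up to a nonzero constant. Note that $J_w=J_2J_e$; for $d=1$ this holds because $y$ can be eliminated from $J$.

Suppose that $H^3$ decomposes. As $Y$ is very general, the decomposition extends locally to the variation of Hodge structure. So $J_e=U_1\oplus U_2$ with $U_i\neq0$ and $J_wU_1\cap J_wU_2=0$. The space $J_2U_1U_2$ lies in this intersection. Hence $J_wU_1U_2=0$, and Gorenstein duality gives $U_1U_2=0$.

We may assume that $r=\dim U_1\le h_d/2$. The spaces $J_e$ and $J_{2e}$ form vector bundles over the space of forms with an isolated critical point. The existence of subspaces of dimensions $r$ and $h_d-r$ with zero product is thus a closed condition, so it holds for the Fermat form. Passing to a limit under a general one-parameter subgroup of the diagonal torus, we can assume that these subspaces, still denoted $U_1$ and $U_2$, are spanned by monomials. Then for each of the $r$ monomials $u\in U_1$, multiplication $u\colon J_e\to J_{2e}$ has rank at most $r$. This is impossible:
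\begin{itemize}
\item For $d=3$ we have $J=\mathbb C[x_0,\dots,x_4]/(x_i^2)$ and $r\le2$, while each $x_i$ has rank $4$.
\item For $d=2$ we have $J=\mathbb C[x_0,\dots,x_3]/(x_i^3)$ and $r\le5$, while $x_0^2$ and $x_0x_1$ have ranks $6$ and $8$.
\item For $d=1$ we have $J=\mathbb C[x_0,x_1,x_2,z]/(x_i^5,z^2)$ and $r\le10$. The monomials
\[
x_0^4,\quad x_0^3x_1,\quad x_0^2x_1^2,\quad x_0^2x_1x_2,\quad zx_0^2,\quad zx_0x_1
\]
have ranks $8,13,15,16,12,13$. So $U_1$ is spanned by some of the $x_i^4$, which gives $8\le r\le3$.\qedhere
\end{itemize}
\end{proof}

\subsection{Eisenbud operators}
For $d\le3$ put $Z_1=\P^\circ$. For $d=4$ let $Z_1,Z_2$ be the two quadrics defining $X$. The embedding $j_a\colon X\to Z_a$ is a Cartier divisor of class $\OO(w)$, so there is a functorial triangle
\begin{equation}\label{eq:theta}
j_a^*j_{a*}M\longrightarrow M\xrightarrow{\ \theta_a\ }M(-w)[2],
\end{equation}
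cf.\ \cite{Ei}. It comes from a triangle of Fourier--Mukai kernels. Thus for $g\in Q_e$ the natural transformation $g\theta_a$ is given by a morphism $\OO_\Delta\to\OO_\Delta(-2)[2]$. The same construction works on $\XX$, compatibly with restriction to $X$. It also works on the affine cone over $\XX$, that is, on the derived category $\Db(\gr\RR)$ of finitely generated graded $\RR$-modules.

\begin{lemma}\label{lem:detect}
(i) If $g\theta_a$ vanishes on $M\in\Db(X)$ for all $a$ and all $g\in Q_e$, then $M$ is perfect.

(ii) If $d=4$ and $\theta_1,\theta_2$ vanish on $M\in\Db(\gr\RR)$, then $M$ is perfect.
\end{lemma}

\begin{proof}
Let $i$ be the embedding into $\P^\circ$ in (i), and into the affine space over $\Lambda$ in (ii). The target is regular, so $i^*i_*M$ is perfect.

Let $d\le3$. The forms of degree $e$ have no common zero on $X$. On the open set $\{g\ne0\}$ the morphism $\theta_1$ in \eqref{eq:theta} is zero, so there $M$ is a direct summand of $i^*i_*M$.

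Let $d=4$. Then $M$ is a direct summand of $j_1^*j_{1*}M$ and of $j_2^*j_{2*}M$, hence of $j_1^*j_{1*}j_2^*j_{2*}M$. The two quadrics are Tor-independent in the ambient space, so by base change this object is $i^*i_*M$.
\end{proof}

\section{Derived categories of singular threefolds of type $V_d$}

In this section $X$ is a threefold of type $V_d$, $1\le d\le 4$, and $\XX$ is a generic smoothing of $X$.

\subsection{Semiorthogonal decompositions in a smoothing}
We first pass from $\Db(X)$ to $\Dperf(X)$. Part (i) of the following lemma is due to Kuznetsov and Shinder \cite{KS2}.

\begin{lemma}\label{lem:perf}
Let $\Db(X)=\langle\AA,\BB\rangle$.

(i) We have $\Dperf(X)=\langle\BB^\pf,\AA^\pf(2)\rangle$.

(ii) Let $\alpha\colon\mathrm{id}\to\Phi$ be a natural transformation to an autoequivalence of $\Db(X)$, and let $\PP$ be $\AA$ or $\BB$. If $\alpha$ vanishes on all objects of $\PP^\pf$, then it vanishes on all objects of $\PP$. In particular, $\PP^\pf=0$ implies $\PP=0$.
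\end{lemma}

\begin{proof}
(i) Every dg functor $\Db(X)\to\Db(k)$ is corepresented by a perfect complex \cite[\S6.1]{KS2}. Let $\beta\colon\Db(X)\to\BB$ be right adjoint to the inclusion. For a perfect $G$ we obtain a perfect $P$ with $\RHom(P,-)\simeq\RHom(G,\beta(-))$. This functor vanishes on $\AA$, so $P\in\BB^\pf$. The counit of $\beta$ gives a morphism $G\to P$ which induces isomorphisms on $\RHom(-,M)$ for $M\in\BB$. Its fiber is therefore perfect and left orthogonal to $\BB$. By Serre duality the objects with these two properties form $\AA^\pf(2)$.

(ii) We claim that for $M\in\BB$ and $N\in\Db(X)$ there is $u\colon P\to M$ with $P\in\BB^\pf$ such that $\Hom(M,N)\to\Hom(P,N)$ is injective. We may replace $N$ by $\beta N$. Choose $G\to M$ with $G$ perfect and with cone in sufficiently negative degrees, so that $\Hom(M,N)\to\Hom(G,N)$ is injective. This morphism factors through the morphism $G\to P$ of (i), which proves the claim.

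Take $N=\Phi M$. Then $\alpha_M\circ u=\Phi(u)\circ\alpha_P=0$, so $\alpha_M=0$. This settles the case $\PP=\BB$.

Now let $M\in\AA$. Since $X$ is Gorenstein, the derived dual is an anti-autoequivalence of $\Db(X)$. The claim for the dual decomposition gives $u\colon M\to P$ with $P\in\AA^\pf$ which is injective on $\Hom(\Phi^{-1}M,-)$. Since $\Phi(u)\circ\alpha_M=\alpha_P\circ u=0$, again $\alpha_M=0$. For the last assertion take $\alpha$ to be the identity.
\end{proof}

Next we pass from $X$ to $\XX$, following \cite{Hu,BOR}.

\begin{lemma}\label{lem:lift}
Let $G\in\Dperf(\XX)$, and let $P_2\to G|_X\to P_1$ be a triangle in $\Dperf(X)$ with $\RHom(P_2,P_1)=0$. Then it is the restriction of a triangle $T_2\to G\to T_1$ in $\Dperf(\XX)$ with $\RHom(T_2,T_1)=0$.
\end{lemma}

\begin{proof}
The morphism $f\colon P_2\to G|_X$ induces isomorphisms $f_*\colon\Ext^i(P_2,P_2)\to\Ext^i(P_2,G|_X)$. Suppose that $P_2$ and $f$ have been lifted modulo $t^n$. The obstruction to lifting the object modulo $t^{n+1}$ lies in $\Ext^2(P_2,P_2)$ \cite[Theorem 3.1.1]{Li}. Obstruction classes are functorial and $G$ lifts, so this class is killed by $f_*$ and is zero. Given a lift of the object, the obstruction to lifting $f$ lies in $\Ext^1(P_2,G|_X)$. Changing the lift by $\xi\in\Ext^1(P_2,P_2)$ changes this obstruction by $\pm f_*\xi$, so we can make it zero.

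By Grothendieck's existence theorem for complexes \cite[\S3.6]{Li}, the resulting formal lift comes from a morphism $T_2\to G$ of perfect complexes on $\XX$. Let $T_1$ be its cone. Then $\RHom(T_2,T_1)$ is a perfect complex over $\Lambda$ with zero reduction modulo $t$, so it vanishes.
\end{proof}

\begin{definition}
A perfect complex $T$ on $\XX$ is \emph{small} if the Hochschild cohomology over $\Lambda$ of $E=\RHom(T,T)$ satisfies
\[
\HH^2\big(E,\RHom(T,T(-2))\big)=0 .
\]
\end{definition}

This property is preserved by twisting $T$ with a line bundle. It has the following consequence.

\begin{lemma}\label{lem:kill}
If $T$ is small, then $g\theta_a$ vanishes on every object of $\langle T|_X\rangle$ for all $a$ and all $g\in Q_e$.
\end{lemma}

\begin{proof}
On $\XX$ the morphism of kernels $g\theta_a$ induces a morphism $E\to\RHom(T,T(-2))[2]$ in the derived category of $E$-bimodules. It is zero by assumption, and so is its reduction modulo $t$. By Morita invariance, the corresponding morphism $\RHom(-,-)\to\RHom(-,-(-2))[2]$ of bimodules over the dg category $\langle T|_X\rangle$ is zero as well. It sends $\mathrm{id}_P$ to the value of $g\theta_a$ on $P$.
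\end{proof}

\begin{proposition}\label{prop:small}
Let $T_1,\dots,T_m$ generate the components of a semiorthogonal decomposition of $\Dperf(\XX)$. There is exactly one $i$ with $\HH_{-1}(T_{i,K})\ne0$. For this $i$ we have $\dim\HH_{-1}(T_i|_X)\ge h_d$, and all $T_j$ with $j\neq i$ are small.
\end{proposition}

\begin{proof}
The $T_{j,K}$ generate a semiorthogonal decomposition of $\Db(X_K)$, which is defined over a finitely generated subfield of $K$. The coefficients of the equations are algebraically independent, so we can embed this subfield into $\mathbb C$ in such a way that $X_K$ becomes a very general complex threefold $Y$ of type $V_d$. The projection functors are Fourier--Mukai functors. Their action on cohomology splits $H^{\mathrm{odd}}(Y,\mathbb Q)=H^3(Y,\mathbb Q)$ into Hodge substructures. On $H^{1,2}(Y)=\HH_{-1}(\Db(Y))$ this is the splitting into the Hochschild homology of the components \cite{Ku2,MS}. By Proposition \ref{prop:hodge} exactly one summand is nonzero.

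By Lemma \ref{lem:HH2} and additivity, the $\Lambda$-modules $\HH_n(T_j)$ are finitely generated and $\HH_{-2}(T_j)=0$. We have shown that $\HH_{-1}(T_i)$ has rank $h_d$ for one $i$. Its quotient by $t$ embeds into $\HH_{-1}(T_i|_X)$, which gives the inequality.

Let $T=T_j$ with $j\ne i$, so that $\HH_{-1}(T)$ is torsion. Relative Serre duality identifies the bimodule $\RHom(T,T(-2))[3]$ with $\RHom_\Lambda(E,\Lambda)$. Hence
\[
\HH^2\big(E,\RHom(T,T(-2))\big)=H^{-1}\RHom_\Lambda(E\otimes_{E\otimes E^{\mathrm{op}}}E,\Lambda).
\]
This is an extension of $\Hom_\Lambda(\HH_{-1}(T),\Lambda)$ by $\Ext^1_\Lambda(\HH_{-2}(T),\Lambda)$, and both vanish.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X$ be any threefold of type $V_d$, $1\le d\le4$.
\begin{itemize}
\item[(i)] Let $\Db(X)=\langle\AA,\BB\rangle$. Then one of the two components is contained in $\Dperf(X)$, and the other one, $\PP$, satisfies $\dim\HH_{-1}(\PP^\pf)\ge h_d$.
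\item[(ii)] Let $R$ be a finite-dimensional algebra, or more generally a dg algebra whose cohomology is finite-dimensional and lies in nonpositive degrees. Every admissible subcategory of $\Db(X)$ equivalent to $\Db(R)$ is contained in $\Dperf(X)$.
\item[(iii)] If $\AA_X=\langle\AA_1,\AA_2\rangle$, then $\AA_1=0$ or $\AA_2=0$.
\end{itemize}
\end{theorem}

For a dg algebra, $\Db(R)$ denotes the category of dg modules with finite-dimensional total cohomology. Thus (ii) also covers the categorical ordinary double points of \cite{KS1}. We first deduce the statements of the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:intro} and Corollary \ref{cor:intro}]
If two components of a decomposition contain nonperfect complexes, cutting the decomposition between them contradicts Theorem \ref{thm:main}(i). The rest of Theorem \ref{thm:intro} is contained in (ii) and (iii).

Let $X$ be as in the corollary. By the classification \cite[Theorem 2.1]{PS} we have $d\le6$, and $X$ is of type $V_d$ if $d\le4$. So each of (2) and (3) implies (4). As $X$ is singular, (1) implies (2). If $d\in\{5,6\}$, then $X$ is nodal \cite[Corollary 2.12]{PS}, and (1) and (3) hold by \cite[Corollaries 3.11 and 3.12, Remark 3.18]{PS} and \cite{Kaw}.
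\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}
Choose a sum $G$ of line bundles $\OO(j)$ which generates the perfect complexes on $\XX$, on $X$ and on $X_K$. By Lemma \ref{lem:perf}(i) there is a triangle $P_2\to G|_X\to P_1$ with $\langle P_1\rangle=\BB^\pf$ and $\langle P_2(-2)\rangle=\AA^\pf$. Lemma \ref{lem:lift} lifts it and gives $\Dperf(\XX)=\langle T_1,T_2\rangle$.

By Proposition \ref{prop:small} one of $T_1$ and $T_2(-2)$ is small, and the other gives the inequality in (i). Consider the component, $\BB$ or $\AA$, which corresponds to the small one. All $g\theta_a$ vanish on its perfect part by Lemma \ref{lem:kill}, hence on the whole component by Lemma \ref{lem:perf}(ii). By Lemma \ref{lem:detect}(i) this component consists of perfect complexes. This proves (i).

Now let $\PP\simeq\Db(R)$ be admissible. An object $M$ is perfect if and only if $\bigoplus_n\Hom(M,N[n])$ is finite-dimensional for all $N\in\Db(X)$. For $M\in\PP$ it suffices to test $N\in\PP$. In $\Db(R)$ the same condition characterizes $\langle R\rangle$; see \cite[\S\S6.1, 6.2]{KS2} for both facts. So $\PP^\pf$ has a generator without self-extensions in positive degrees, and $\HH_{-1}(\PP^\pf)=0$. By (i) applied to $\langle\PP^\perp,\PP\rangle$ we get $\PP\subset\Dperf(X)$. \qed

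\subsection{Proof of Theorem \ref{thm:main}(iii)}
We begin with the generic fiber.

\begin{lemma}\label{lem:smooth}
If $Y$ is a smooth threefold of type $V_d$ with $d\le3$, then $\AA_Y$ is indecomposable.
\end{lemma}

\begin{proof}
A decomposition is defined over a finitely generated field, so we may work over $\mathbb C$. We use three known facts.
\begin{itemize}
\item The numerical Grothendieck group $\mathcal N$ of $\AA_Y$ has rank two, and $\chi(v,v)=-(p^2+dpq+dq^2)$ in suitable coordinates $v=(p,q)$ \cite{Ku1}. This form is negative definite.
\item The Serre functor $\mathsf S$ of $\AA_Y$ satisfies $\mathsf S^w\simeq[3w-4]$ \cite[Corollary 4.2]{Ku3}.
\item There is a Bridgeland stability condition on $\AA_Y$ whose central charge $Z\colon\mathcal N_{\mathbb R}\to\mathbb C$ is bijective and whose $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit is preserved by $\mathsf S$; see \cite{BLMS} and \cite[Theorem 3.3, Corollary 5.5, Proposition 5.7]{PY}.
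\end{itemize}
Move the stability condition in its orbit so that $|Z(v)|^2=-\chi(v,v)$. Then $\mathsf S$ acts on $\mathbb C$ by a rotation. So it shifts all phases $\phi$ by the same number, which must be $\gamma=3-4/w\le 7/3$. Put $\varepsilon=\max(\gamma-2,0)$. For nonzero semistable objects $M,N$ we have:
\begin{itemize}
\item[(a)] $\Hom(M,N)=0$ unless $0\le\phi(N)-\phi(M)\le2+\varepsilon$;
\item[(b)] $\chi(M,N)<0$ if $0\le\phi(N)-\phi(M)\le\varepsilon$.
\end{itemize}
Indeed, (a) follows from Serre duality. In (b) the class of $N$ is a nonnegative real combination of the classes of $M$ and $\mathsf SM[-2]$, and $\chi(M,\mathsf SM)=\chi(M,M)<0$.

\emph{Step 1. If $\RHom(M,N)=0$, then no Harder--Narasimhan factors $M_i$ of $M$ and $N_j$ of $N$ have phases congruent modulo $\Z$.}

The two filtrations give a spectral sequence converging to zero, whose first page is the sum of the spaces $\Hom(M_i,N_j[n])$. Assign to such a space the weight $\phi(N_j)+n-\phi(M_i)$. By (a) all weights that occur lie in $[0,2+\varepsilon]$. A differential raises $n$ by one and strictly raises $\phi(N_j)-\phi(M_i)$, so it raises the weight by more than one.

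Let $u_l$ be the total dimension in the weights $[l,l+\varepsilon]$. Differentials entering the weights $[1,1+\varepsilon]$ start in $[0,\varepsilon]$, and those leaving them end in $[2,2+\varepsilon]$. Hence $u_1\le u_0+u_2$. On the other hand, by (a),
\[
u_0-u_1+u_2=\sum\chi(M_i,N_j[n]),
\]
where the sum is over the triples $(i,j,n)$ of weight in $[0,\varepsilon]$. By (b) every term is negative. So there are no such triples.

\emph{Step 2. No component $\PP$ of $\AA_Y$ spans a subgroup of rank one in $\mathcal N$.}

Suppose that $\PP$ spans $\Z v\neq0$. Let $i\colon\Sigma\to Y$ be a smooth anticanonical K3 surface. The functor $i^*|_\PP$ is spherical \cite[Proposition 2.1]{Ad}. Thus the cone of $i^*\pi i_*\to\mathrm{id}$ is an autoequivalence of $\Db(\Sigma)$, where $\pi$ is right adjoint to $\PP\subset\Db(Y)$. The even cohomology of $Y$ is algebraic, so $\pi$ acts on it by $u\mapsto\frac{\chi(v,u)}{\chi(v,v)}v$. Serre duality gives $\chi_\Sigma(i^*v,i^*v)=2\chi(v,v)$. Hence the autoequivalence acts on $H^*(\Sigma,\mathbb Q)$ by
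\[
u\longmapsto u-2\,\frac{\chi_\Sigma(i^*v,u)}{\chi_\Sigma(i^*v,i^*v)}\,i^*v .
\]
This is the reflection in a vector of positive Mukai square $-2\chi(v,v)$. It reverses the orientation of the positive four-dimensional subspaces, whereas every autoequivalence preserves this orientation \cite{HMS}. This is a contradiction.

\emph{Step 3.} Let $\AA_Y=\langle\AA,\BB\rangle$. The subgroups spanned by $\AA$ and $\BB$ are complementary in $\mathcal N$. By Step 2 one of them is zero, so $Z$ vanishes on one of the components.

Let $M\neq 0$ be semistable of phase $\phi$, with decomposition triangle $B\to M\to A$. Take cohomology objects for the heart of phases $(\phi,\phi+1]$. Then $H^n(A)\simeq H^{n+1}(B)$ for $n\le-1$, and these objects vanish by Step 1. For the heart of phases $[\phi,\phi+1)$ the same holds for $n\ge1$. So the factors of $A$ have phases in $[\phi,\phi+1]$, and those of $B$ have phases in $[\phi-1,\phi]$.

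One of $Z(A)$, $Z(B)$ is zero and the other is $Z(M)$, so both lie on the line $\mathbb RZ(M)$. This forces all factors of $A$ and $B$ to have phases in $\phi+\Z$. By Step 1, $A=0$ or $B=0$. As $Z(M)\neq0$, every semistable object lies in the component on which $Z$ does not vanish. The other component is therefore zero.
\end{proof}

To return to the special fiber we use Orlov's theorem \cite[Lemmas 2.3 and 2.4, Theorem 2.5]{Or}, which holds over $\Lambda$ by \cite{BS}. Let $\gr_{\ge1}\RR\subset\gr\RR$ consist of the modules concentrated in degrees at least one, and define $\AA_\XX\subset\Db(\XX)$ by $\RG(T)=\RG(T(-1))=0$. The functor
\[
M\colon\Db(\XX)\to\Db(\gr_{\ge1}\RR),\qquad M(T)=\bigoplus_{j\ge1}\RG(\XX,T(j)),
\]
is fully faithful. It identifies $\AA_\XX$ with the left orthogonal of the modules $\RR(-j)$, $j\ge1$. This orthogonal maps by an equivalence onto the quotient of $\Db(\gr_{\ge1}\RR)$ by these modules, which is the graded singularity category $\Dsg(\gr\RR)$. The same holds over $K$, compatibly with base change.

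For $T\in\AA_\XX$ the two vanishings give $M(T(-2))=M(T)(-2)$. Therefore
\begin{equation}\label{eq:orlov}
\RHom_\XX(T,T(-2))\simeq\RHom_{\gr}\big(M(T),M(T)(-2)\big)\simeq\RHom_{\mathrm{sg}}\big(M(T),M(T)(-2)\big)
\end{equation}
as bimodules over $\RHom(T,T)$.

For $d\le3$ the category $\Dsg(\gr\RR)$ is equivalent to the category of graded matrix factorizations of $\WW$, see \cite[Theorem 3.10]{Or} and \cite[\S7]{BS}. Such a factorization $(F,D)$ consists of finitely generated graded free $Q\otimes\Lambda$-modules $F^n$ with $F^{n+2}=F^n(w)$, and of periodic maps $D\colon F^n\to F^{n+1}$ with $D^2=\WW$. The Hom complexes consist of finitely generated free $\Lambda$-modules. Multiplication by a form of degree $w$ is a closed central element of degree two in $\End(F,D)$, hence a Hochschild $2$-cocycle. In what follows a dot denotes $\partial/\partial t$.

\begin{lemma}\label{lem:constant}
Let $A=\End(F,D)$ and $A_0=A/tA$. Suppose that the class of $\dot\WW$ in $\HH^2(A,A)$ is zero. Then there is a matrix factorization $(F,D')$ of $\WW$ with $D'\equiv D$ modulo $t$ such that $\End(F,D')\simeq A_0\otimes_k\Lambda$ as complexes of $\Lambda$-modules.
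\end{lemma}

\begin{proof}
A choice of bases identifies $A$ with $A_0\otimes\Lambda$ as a graded algebra. Let $C=\bigoplus_{n\ge0}A_0[1]^{\otimes n}$ be the tensor coalgebra. Hochschild cochains of $A$ correspond to continuous $\Lambda$-linear coderivations of $C[[t]]$. The dg algebra structure is a coderivation $m$ of degree one, and the Hochschild differential is $[m,-]$. Let $m^0$ be the coderivation of the constant dg algebra $A_0\otimes\Lambda$.

Only the differential of $A$ depends on $t$, so $\dot m$ is the unary cochain $[\dot D,-]$. The Hochschild coboundary of the element $\dot D\in A^1$ has two components. Up to sign, they are $[\dot D,-]$ and $D\dot D+\dot DD=\dot\WW$. So $\dot m$ is cohomologous to $\pm\dot\WW$, and by assumption $\dot m=[m,\eta]$ for a coderivation $\eta$ of degree zero.

In characteristic zero the equation $\dot U=-\eta U$ with $U|_{t=0}=\mathrm{id}$ has a unique solution, and it is a coalgebra automorphism of $C[[t]]$. The derivative of $U^{-1}mU$ is $U^{-1}(\dot m-[m,\eta])U=0$. Hence $mU=Um^0$.

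The element $\sigma=U(1)$ is group-like and congruent to $1$ modulo $t$. So $\sigma=\sum_n\mu^{\otimes n}$ for some $\mu\in tA^1$. We have $m(\sigma)=Um^0(1)=0$. With the usual sign conventions this is the Maurer--Cartan equation $[D,\mu]+\mu^2=0$. Thus $D'=D+\mu$ satisfies $D'^2=\WW$.

Finally, $U$ maps the primitive elements of $C[[t]]$ isomorphically onto the elements $p$ with coproduct $p\otimes\sigma+\sigma\otimes p$. The former, with differential $m^0$, form the complex $(A_0\otimes\Lambda)[1]$. The latter are the concatenations $\sigma a\sigma$ with $a\in A[1]$, and with differential $m$ they form the complex $\End(F,D')[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\AA_X=\langle\AA_1,\AA_2\rangle$. By part (i), one of $\AA_1$, $\AA_2$ consists of perfect complexes. Let $G$ now denote the projection to $\AA_\XX$ of the generator used in the proof of (i). It is perfect, $G|_X$ generates $\AA_X^\pf$, and $G_K$ generates $\AA_{X_K}$.

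In the triangle $P_2\to G|_X\to P_1$ with $P_i\in\AA_i$ two terms are perfect, hence all three are, and $\AA_i^\pf=\langle P_i\rangle$. Lift it to $T_2\to G\to T_1$ by Lemma \ref{lem:lift}. Then $T_i\in\AA_\XX$ by Nakayama's lemma, and
\[
\Dperf(\XX)=\langle T_1,T_2,\OO,\OO(1)\rangle .
\]
By Proposition \ref{prop:small} we can write $\{T_1,T_2\}=\{T,T'\}$, where $T$ is small and $T'_K\ne0$. It suffices to show that $T=0$. Indeed, then $\AA_i^\pf=0$ for one $i$. By \eqref{eq:sod}, $\AA_1$ is left admissible and $\AA_2$ is right admissible in $\Db(X)$, so Lemma \ref{lem:perf}(ii) gives $\AA_i=0$.

\emph{Case $d=4$.} By \eqref{eq:orlov} and smallness, the operators $\theta_1,\theta_2$ on $\Db(\gr\RR)$ induce zero bimodule morphisms on the endomorphism algebra of $M(T)$. So they vanish on $M(T)$. By Lemma \ref{lem:detect}(ii) the complex $M(T)$ is perfect, that is, zero in $\Dsg(\gr\RR)$. Hence $T=0$.

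\emph{Case $d\le3$.} By Lemma \ref{lem:smooth} we have $T_K=0$, so $T'_K$ generates $\AA_{X_K}$. If $d=1$, we divide $\WW$ by a unit of $\Lambda$ so that the coefficient of $y^2$ is $1$. Apart from this monomial for $d=1$, every monomial of degree $w$ is a product of monomials of degrees $2$ and $e$. Thus in all cases
\[
\dot\WW=\sum_ls_lg_l,\qquad s_l\in Q_2\otimes\Lambda,\quad g_l\in Q_e .
\]
Let $(F,D)$ and $F'$ be the matrix factorizations corresponding to $T$ and $T'$. Put $A=\End(F,D)$ and let $N$ be the $A$-bimodule $\Hom(F,F(-2))$. Multiplication by $g_l$ is a closed central element of $N^2$. It defines a class in $\HH^2(A,N)$, and this group is zero by \eqref{eq:orlov} because $T$ is small. Multiplication by $s_l$ is a morphism of bimodules $N\to A$. Hence the class of $\dot\WW$ in $\HH^2(A,A)$ is zero. Let $\widetilde F=(F,D')$ be the factorization given by Lemma \ref{lem:constant}.

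One of the two Hom complexes between $(F,D)$ and $F'$ is acyclic. The corresponding complex for $\widetilde F$ and $F'$ has the same reduction modulo $t$, so it is acyclic by Nakayama's lemma. But $F'_K$ generates the category of matrix factorizations over $K$. Therefore $\widetilde F_K=0$ in this category, that is, $\End(\widetilde F)\otimes_\Lambda K\simeq A_0\otimes_kK$ is acyclic. So $A_0$ is acyclic, and by Nakayama's lemma so is $A\simeq\RHom(T,T)$. Hence $T=0$.
\end{proof}

\begin{remark}
All three parts of Theorem \ref{thm:intro} fail in degree $5$, where $h^{1,2}=0$. For the three-nodal quintic del Pezzo threefold, $\AA_X$ decomposes into the derived categories of two finite-dimensional algebras, and both contain nonperfect complexes \cite[Corollary 3.11, Remark 3.17]{PS}.
\end{remark}

\begin{remark}
We do not classify all semiorthogonal decompositions of $\Db(X)$. One would like to know, for singular $X$ of type $V_d$, whether every minimal subcategory absorbing the singularities is a mutation of $\AA_X$. Theorem \ref{thm:main} shows that $\AA_X$ is minimal, and that every absorbing subcategory $\PP$ has $\dim\HH_{-1}(\PP^\pf)\ge h_d$. It does not determine the orthogonal of $\PP$. In particular, it does not exclude phantom subcategories of $\Db(X)$ which are not contained in $\AA_X$.
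\end{remark}

\end{document}
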